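\documentclass[12pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\indi}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}
\title[Salem property of Dvoretzky random coverings]{A short proof of the Salem property of Dvoretzky random coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by a direct computation of even moments, of the theorem of Chen, Fu, Lin and Qiu that the uncovered set of a Dvoretzky random covering of the circle is almost surely Salem.
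\end{abstract}

\maketitle

\section{Introduction}

Chen, Fu, Lin and Qiu \cite{CFLQ25} recently proved that the uncovered set of a Dvoretzky random covering is almost surely a Salem set. This paper gives a simpler proof of their theorem, in full generality. We write the even moments of a Fourier coefficient as integrals over ordered points of the circle, and we \emph{freeze every second point}. In each remaining variable the correlation function is built from \emph{U-shaped functions}, for which the oscillatory integral is estimated in three lines.

No martingale inequality and no frequency decomposition is needed. Beyond basic measure theory, we use only the scalar martingale convergence theorem and the standard inequality \eqref{eq-FH} below.

\subsection{Dvoretzky random coverings}
Let $\ell=(\ell_k)_{k\ge1}$ be a non-increasing sequence in $(0,1)$ whose partial sums $s_k:=\ell_1+\cdots+\ell_k$ tend to infinity. Take independent uniform points $\omega_1,\omega_2,\dots$ of $\T=\R/\Z$ and form the open arcs $I_k:=(\omega_k,\omega_k+\ell_k)$. The \emph{uncovered set}
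\[
K_\ell:=\T\setminus\limsup_{k\to\infty} I_k
\]
consists of the points lying in only finitely many arcs. Dvoretzky \cite{Dvo56} asked when this set is empty. Shepp \cite{She72} showed that it is almost surely non-empty if
\begin{equation}\label{eq-non-Shepp}
\sum_{k=1}^\infty k^{-2}e^{s_k}<\infty,
\end{equation}
and almost surely empty otherwise. Kahane \cite[Chapter 11]{Kah85} computed its Hausdorff dimension in terms of
\[
D_\ell:=\limsup_{k\to\infty}\frac{s_k}{\log k}.
\]
Condition \eqref{eq-non-Shepp} forces $D_\ell\le1$, since the series is at least $e^{s_k}\sum_{j\ge k}j^{-2}\ge e^{s_k}/k$ for every $k$.

\subsection{Main result}
The Fourier dimension $\dim_{\mathcal F}S$ of a Borel set $S\subset\T$ is the supremum of the $\tau\in(0,1]$ for which $S$ carries a non-zero finite positive measure $\mu$ with $|\widehat\mu(n)|^2=O(n^{-\tau})$ as $n\to\infty$. It is $0$ if there is no such $\tau$. Every Borel set satisfies
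\begin{equation}\label{eq-FH}
\dim_{\mathcal F}S\le\dim_{\mathcal H}S
\end{equation}
(see \cite[Chapter 3]{Mat15}), and $S$ is called \emph{Salem} when equality holds.

\begin{theorem}[Chen--Fu--Lin--Qiu \cite{CFLQ25}]\label{thm-main}
If \eqref{eq-non-Shepp} holds, then almost surely $K_\ell$ is Salem and
\[
\dim_{\mathcal F}K_\ell=\dim_{\mathcal H}K_\ell=1-D_\ell .
\]
\end{theorem}

\subsection{Proof sketch and new ingredients}
The bound $\dim_{\mathcal H}K_\ell\le1-D_\ell$ is a first moment count, which we recall in the Appendix. The substance of the theorem is the lower bound on $\dim_{\mathcal F}K_\ell$. As in \cite{CFLQ25}, we test it on the multiplicative chaos measures $\mu_m$ generated by the arcs $I_m,I_{m+1},\dots$ (see \S\ref{sec-mc}). Their decay will follow at once from the next estimate.

\begin{proposition}\label{prop-moment}
Let $D_\ell<\beta<1$. For every integer $p\ge1$ there is a constant $C_p=C_p(\ell,\beta)$ such that
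\[
\E\big[|\widehat{\mu_m}(n)|^{2p}\big]\le C_p\,n^{-p(1-\beta)}\qquad\text{for all }m,n\ge1 .
\]
\end{proposition}

\subsubsection{Earlier approaches}
The proof in \cite{CFLQ25} follows the vector-valued martingale method of \cite{CHQW24,LQT25}. The weighted sequence of all Fourier coefficients is treated as a martingale in a sequence space, and Pisier's martingale type inequality is applied to it. Each increment is then split into dyadic frequency blocks, which are controlled through moments of an $L^1$-modulus of continuity. Shortly before, Tan \cite{Tan25} had obtained decay without a rate by studying convolution powers. For Poisson cutouts, which have more spatial independence, Salem properties were proved in \cite{SS18,LQT25}.

Our strategy is older. Proving Fourier decay by expanding even moments and ordering the variables is Kahane's method for Brownian images \cite[Chapter 17]{Kah85}, where it is also enough to gain from every second variable. See Kahane and Mandelbrot \cite{KM65} for ranges of stable subordinators. The method is suggested here by the fact that Poisson cutouts of the half-line leave uncovered the closed range of a subordinator \cite{Man72,FFS85}. For the Dvoretzky model itself, the second moment of the total mass goes back to Billard \cite{Bil65} and Kahane \cite{Kah85}, and its higher moments were studied by Fan \cite{Fan95}.

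\subsubsection{New ingredients}
Kahane's computation depends on independent increments, which make the integrand factorize over the gaps between consecutive points. In the Dvoretzky model there is no such factorization. The substitute is the following observation. Freeze $p$ of the $2p$ points, so that the circle is cut into $p$ intervals with one free point in each. The probability that a given arc misses all $2p$ points is a \emph{sum} of $p$ non-negative terms. Each term depends on a single free point and does not increase as this point moves toward the middle of its interval.

After multiplying over the arcs and expanding, we can integrate the free points separately. At frequency $n$, oscillation confines each of them to within $1/n$ of a frozen point, and this gains a factor $n^{-(1-\beta)}$ per free point. The size of the correlation function is estimated only after this cancellation, so no regularity of $\ell$ is required.

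\subsection{Further remarks}
Since $C_p$ is explicit, the proof also gives the endpoint decay up to a logarithm when $\ell_k=\beta/k$; see Remark~\ref{rem-log}. On the other hand, the argument relies on the cyclic order of $\T$, and it does not settle the questions on Rajchman measures raised in \cite{CFLQ25} for $D_\ell=1$.

\medskip
\noindent\textit{Notation.} We write $x_+=\max(x,0)$, $\ee(t)=\exp(2\pi\mathrm{i}t)$ and $\widehat\mu(n)=\int_\T\ee(-nt)\,d\mu(t)$. Empty products equal $1$.

\section{The multiplicative chaos measures and their correlations}\label{sec-mc}

We first recall Kahane's construction \cite{Kah85,Kah87}. For $1\le m\le N$, put
\[
F_{m,N}:=\T\setminus\bigcup_{j=m}^N I_j,\qquad M_{m,N}(t):=\prod_{j=m}^N\frac{1-\indi_{I_j}(t)}{1-\ell_j}.
\]
The factors are independent, non-negative and of mean one. Hence, for each $n\in\Z$, the sequence $(\widehat{M_{m,N}}(n))_{N\ge m}$ is a martingale with $L^1$-norm at most $1$, and it converges almost surely. It follows that, almost surely, $M_{m,N}(t)\,dt$ converges weakly to a finite positive measure $\mu_m$. The sets $F_{m,N}$ are closed and decrease with $N$, so $\mu_m$ is supported on $F_m:=\bigcap_N F_{m,N}$. Note that $K_\ell=\bigcup_m F_m$.

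In this section and the next, we assume $D_\ell<1$ and fix $\beta\in(D_\ell,1)$. Then $\ell_k\le s_k/k\to0$, so $-\sum_{j\le k}\log(1-\ell_j)\sim s_k$. Thus there is $A\ge1$ with
\begin{equation}\label{eq-A}
\prod_{j=1}^k(1-\ell_j)^{-1}\le Ak^\beta\qquad\text{for all }k\ge1 .
\end{equation}

We abbreviate $M=M_{m,N}$; no constant below depends on $m$ or $N$. For points $0=t_0<t_1<\dots<t_r=1$ with gaps $g_i:=t_i-t_{i-1}$, define the correlation function
\[
\rho(t_1,\dots,t_{r-1}):=\E\big[M(t_0)M(t_1)\cdots M(t_{r-1})\big].
\]

\begin{lemma}\label{lem-corr}
We have
\begin{equation}\label{eq-exact}
\rho(t_1,\dots,t_{r-1})=\prod_{j=m}^N\bigg[(1-\ell_j)^{-r}\sum_{i=1}^r(g_i-\ell_j)_+\bigg]
\end{equation}
and
\begin{equation}\label{eq-size}
\rho(t_1,\dots,t_{r-1})\le\prod_{i:\,g_i<\ell_m}\big(Ag_i^{-\beta}\big)\le A^r\prod_{i=1}^r g_i^{-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
The arc $I_j$ misses all the points exactly when it lies in one of the gaps. It lies in the $i$-th gap with probability $(g_i-\ell_j)_+$, so \eqref{eq-exact} follows from independence. Next, since $\sum_i g_i=1$,
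\[
\sum_{i=1}^r(g_i-\ell_j)_+=1-\sum_{i=1}^r\min(g_i,\ell_j)\le\prod_{i=1}^r\big(1-\min(g_i,\ell_j)\big).
\]
Therefore $\rho\le\prod_i v(g_i)$, where
\[
v(g):=\prod_{j=m}^N\frac{1-\min(g,\ell_j)}{1-\ell_j}.
\]
If $g\ge\ell_m$, then $v(g)=1$. Otherwise, let $k$ be the last index with $\ell_k>g$. The $j$-th fraction exceeds $1$ for $j\le k$ and equals $1$ for $j>k$. By \eqref{eq-A} and the inequality $x^\beta\le e^x$,
\[
v(g)\le\prod_{j=1}^k\frac{1-g}{1-\ell_j}\le Ak^\beta e^{-kg}\le Ag^{-\beta}.\qedhere
\]
\end{proof}

The case $r=2$ already shows that the measures $\mu_m$ cannot all vanish.

\begin{lemma}\label{lem-nonzero}
Almost surely, $\mu_m\ne0$ for some $m\ge1$.
\end{lemma}

\begin{proof}
We have $\E[\widehat M(0)]=1$ and, by rotation invariance, $\E[\widehat M(0)^2]=\int_0^1\rho(t)\,dt$. By \eqref{eq-size}, $\rho(t)\le1$ when $\ell_m\le t\le1-\ell_m$, and $\rho(t)\le A^2t^{-\beta}(1-t)^{-\beta}$ for all $t$. Letting $N\to\infty$ and using Fatou's lemma, we get
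\[
\PP(\mu_m=0)\le\E\big[(\mu_m(\T)-1)^2\big]\le2A^2\int_0^{\ell_m}t^{-\beta}(1-t)^{-\beta}\,dt .
\]
The right-hand side tends to $0$ as $m\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop-moment}}

Fix $n\ge1$. For a bounded open interval $Q\subset\R$, let $Q^*$ be the set of points of $Q$ at distance less than $1/n$ from an endpoint.

\subsection{Oscillatory integrals of U-shaped functions}
Call a bounded function $w\colon Q\to[0,\infty)$ \emph{U-shaped} if it is a non-increasing function of the distance to the nearer endpoint of $Q$. Non-negative constants are U-shaped, and so are products of U-shaped functions.

\begin{lemma}\label{lem-U}
If $w$ is U-shaped on $Q=(a,b)$, then
\[
\bigg|\int_Q w(x)\,\ee(\pm nx)\,dx\bigg|\le\int_{Q^*}w(x)\,dx .
\]
\end{lemma}

\begin{proof}
Since $w=\int_0^\infty\indi_{\{w>y\}}\,dy$, it is enough to treat the indicator of $(a,a+h)\cup(b-h,b)$ with $0\le h\le(b-a)/2$. In this case the left-hand side is at most $2\min(h,1/n)$, which is the value of the right-hand side.
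\end{proof}

\subsection{The even moments}

\begin{proof}[Proof of Proposition~\ref{prop-moment}]
By Fatou's lemma, it suffices to bound $\E[|\widehat M(n)|^{2p}]$ uniformly in $m$ and $N$.

\smallskip
\noindent\emph{Step 1: ordering the points.} By Fubini's theorem,
\[
\E\big[|\widehat M(n)|^{2p}\big]=\int_{\T^{2p}}\E\bigg[\prod_{i=0}^{2p-1}M(y_i)\bigg]\,\ee\bigg(n\sum_{i=0}^{2p-1}(-1)^iy_i\bigg)\,dy .
\]
The integrand does not change when all the $y_i$ are rotated together, so we may fix $y_0=0$. Sorting the other variables, we obtain a sum of $(2p-1)!$ integrals of the form
\[
J=\int_{0<t_1<\dots<t_{2p-1}<1}\rho(t_1,\dots,t_{2p-1})\prod_{i=1}^{2p-1}\ee(\pm nt_i)\,dt .
\]
The signs will play no role.

\smallskip
\noindent\emph{Step 2: freezing every second point.} Fix the points $a_i:=t_{2i}$, where $a_0=0$ and $a_p=1$. The free points $x_i:=t_{2i-1}$, $1\le i\le p$, range independently over the intervals $Q_i:=(a_{i-1},a_i)$. Formula \eqref{eq-exact} now reads
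\[
\rho=c\prod_{j=m}^N\sum_{i=1}^p\varphi_{ij}(x_i),\qquad \varphi_{ij}(x):=(x-a_{i-1}-\ell_j)_++(a_i-x-\ell_j)_+,
\]
with a constant $c>0$. Each $\varphi_{ij}$ is non-negative, convex and symmetric about the midpoint of $Q_i$, hence U-shaped on $Q_i$. Expanding the product over $j$ therefore writes $\rho$ as a finite sum of terms $w_1(x_1)\cdots w_p(x_p)$, with $w_i$ U-shaped on $Q_i$. Apply Lemma~\ref{lem-U} to each factor of each term, and add the terms back together. This gives
\begin{equation}\label{eq-key}
\bigg|\int_{Q_1\times\dots\times Q_p}\rho\,\prod_{i=1}^p\ee(\pm nx_i)\,dx\bigg|\le\int_{Q_1^*\times\dots\times Q_p^*}\rho\,dx .
\end{equation}

\smallskip
\noindent\emph{Step 3: integrating.} Any point of $Q_i$ is at distance at least $|Q_i|/2$ from the farther endpoint, so
\[
\int_{Q_i^*}(x-a_{i-1})^{-\beta}(a_i-x)^{-\beta}\,dx\le2\Big(\frac{|Q_i|}2\Big)^{-\beta}\int_0^{1/n}u^{-\beta}\,du\le\frac{4\,n^{\beta-1}}{1-\beta}\,|Q_i|^{-\beta}.
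\]
Insert \eqref{eq-size} into the right-hand side of \eqref{eq-key}, and then integrate over the frozen points:
\[
|J|\le\bigg(\frac{4A^2n^{\beta-1}}{1-\beta}\bigg)^p\int_{0<a_1<\dots<a_{p-1}<1}\ \prod_{i=1}^p(a_i-a_{i-1})^{-\beta}\,da .
\]
The last factor is Dirichlet's integral (read as $1$ if $p=1$), whose value is $\Gamma(1-\beta)^p/\Gamma(p(1-\beta))$. The proposition follows with
\begin{equation}\label{eq-Cp}
C_p=\frac{(2p-1)!}{\Gamma(p(1-\beta))}\bigg(\frac{4A^2\,\Gamma(1-\beta)}{1-\beta}\bigg)^p .
\end{equation}
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By \eqref{eq-FH} and the Appendix, $\dim_{\mathcal F}K_\ell\le\dim_{\mathcal H}K_\ell\le1-D_\ell$ almost surely. This proves the theorem when $D_\ell=1$.

Suppose that $D_\ell<1$ and let $0<\tau<1-D_\ell$. Choose $\beta\in(D_\ell,1-\tau)$ and an integer $p$ with $p(1-\beta-\tau)>1$. By Proposition~\ref{prop-moment}, for every $m$,
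\[
\E\bigg[\sum_{n=1}^\infty\big(n^\tau|\widehat{\mu_m}(n)|^2\big)^p\bigg]\le C_p\sum_{n=1}^\infty n^{-p(1-\beta-\tau)}<\infty .
\]
Hence, almost surely, $|\widehat{\mu_m}(n)|^2=O(n^{-\tau})$ for every $m$. All these measures are carried by $K_\ell$, and one of them is non-zero by Lemma~\ref{lem-nonzero}. Thus $\dim_{\mathcal F}K_\ell\ge\tau$ almost surely. Let $\tau$ increase to $1-D_\ell$ along a sequence.
\end{proof}

\begin{remark}\label{rem-log}
The proof of Proposition~\ref{prop-moment} uses only \eqref{eq-A} and $\ell_k\to0$. It therefore applies to $\ell_k=\beta/k$ with $0<\beta<1$, although here $\beta=D_\ell$. By \eqref{eq-Cp} and Stirling's formula, $C_p\le(Bp^{1+\beta})^p$ with $B$ independent of $p$. For $n\ge2$ and $p=\lceil\log n\rceil$, Markov's inequality shows that $|\widehat{\mu_m}(n)|^2$ exceeds $e^2Bp^{1+\beta}n^{\beta-1}$ with probability at most $e^{-2p}\le n^{-2}$. By the Borel--Cantelli lemma, almost surely
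\[
|\widehat{\mu_m}(n)|^2=O\big(n^{-(1-\beta)}(\log n)^{1+\beta}\big).
\]
\end{remark}

\appendix
\section*{Appendix: the upper bound on the Hausdorff dimension}

We show that $\dim_{\mathcal H}K_\ell\le1-D_\ell$ almost surely whenever $D_\ell\le1$. This is the easy half of Kahane's dimension formula \cite[Chapter 11]{Kah85}. Since $K_\ell=\bigcup_mF_m$, it is enough to prove that $\mathcal H^\sigma(F_m)=0$ almost surely, for fixed $m\ge1$ and $\sigma>1-D_\ell$.

For $N\ge m$, mark the $N$ points $i/N$ and the right endpoints of $I_m,\dots,I_N$. Let $Z_N$ be the number of marked points in $F_{m,N}$. If an arc $[i/N,(i+1)/N]$ meets the closed set $F_{m,N}$, the first point of the intersection is marked. Hence $F_m\subset F_{m,N}$ is covered by at most $Z_N$ arcs of length $1/N$.

Each of the at most $2N$ marked points is independent of all the arcs but at most one. Therefore
\[
\E[Z_N]\le\frac{2N}{1-\ell_1}\prod_{j=m}^N(1-\ell_j)\le CNe^{-s_N},
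\]
with $C$ independent of $N$. As $D_\ell>1-\sigma$, we have $\liminf_N N^{1-\sigma}e^{-s_N}=0$. By Fatou's lemma, $\liminf_N Z_NN^{-\sigma}=0$ almost surely, and so $\mathcal H^\sigma(F_m)=0$. \qed

\end{document}
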